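\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ix}[1]{\underline{#1}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Enumerating Linear, Affine and Relevant Lambda Terms by De Bruijn Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lambda term; asymptotic enumeration; infinite system of equations;
$q$-difference equation; random generation}

\begin{document}

\begin{abstract}
Lescanne gave recurrences for the numbers of closed linear and affine lambda terms, and of their
normal forms, when De Bruijn indices are written in unary. The asymptotic behaviour of these
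numbers has remained open. We show that each of them is asymptotic to $Cn^{-3/2}r^{-n}$.

More generally, we require the number of variables bound by each abstraction to lie in a given set
$\Omega$, and we allow arbitrary weights on the constructors. The same law holds, along an explicit
arithmetic progression, whenever $\Omega$ is finite or has bounded gaps. Some condition on $\Omega$
is necessary: we prove that the law fails for all sufficiently sparse infinite sets.

The proofs rest on a functional equation with a single catalytic variable, which we reduce to a
finite analytic system by truncation. The equation also gives counting and exactly uniform sampling
in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

This paper counts lambda terms in which the use of bound variables is restricted. A term is
\emph{linear} if every abstraction binds exactly one variable occurrence, \emph{affine} if it binds
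at most one, and \emph{relevant} if it binds at least one. These restrictions correspond to giving
up the logical rules of contraction and weakening, or one of them. Background can be found in
\cite{Ba}, but the definitions below are all that we need. We use the notation of De Bruijn
\cite{dB}.

\begin{definition}
Terms are the finite trees generated by
\[
M ::= \ix j \mid \lambda M \mid M\,M,\qquad j\in\N=\{0,1,2,\dots\}.
\]
The three constructors are called index, abstraction and application. Application associates to the
left. The \emph{depth} of an occurrence of an index is the number of abstractions above it. An
occurrence of $\ix j$ at depth $h$ is \emph{free} if $j\ge h$. Otherwise it is \emph{bound} by the
$(j+1)$st abstraction on its path to the root. A term is \emph{closed} if it has no free occurrence,
and \emph{normal} if it has no subterm of the form $(\lambda M)N$.
\end{definition}

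\begin{definition}
The \emph{multiplicity} of an abstraction is the number of occurrences that it binds. For
$\Omega\subseteq\N$, an \emph{$\Omega$-term} is a term all of whose multiplicities lie in $\Omega$.
We call $\Omega$ \emph{admissible} if it is finite or if there is a $D$ such that any $D$
consecutive elements of $\N$ include an element of $\Omega$.
\end{definition}

Linear, affine and relevant terms correspond to the admissible sets $\{1\}$, $\{0,1\}$ and
$\{1,2,\dots\}$. Every eventually periodic set is admissible.

We measure terms as in \cite{GG,BGG}:
\[
|\ix j|=a+bj,\qquad |\lambda M|=|M|+c,\qquad |MN|=|M|+|N|+d.
\]
The natural size of \cite{BGLZ} is the case $a=b=c=d=1$. Tromp's binary size \cite{Tr} is the case
$b=1$, $a=c=d=2$.

\begin{assumption}
The weights $a,b,c,d$ are nonnegative integers with $b,c,a+d\ge1$. The set $\Omega$ contains a
positive integer $p$. If $\Omega$ is finite, we take $p=\max\Omega$.
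\end{assumption}

The conditions on the weights make the number of terms of size $n$ finite and at most exponential
in $n$. The condition on $\Omega$ ensures that closed $\Omega$-terms exist.

\subsubsection*{Historical remarks.}
When all variables have the same size ($b=0$), the counting sequences grow superexponentially. In
that model linear and affine terms were studied by Bodini, Gardy and Jacquot \cite{BGJ} and by
Grygiel, Idziak and Zaionc \cite{GIZ}. Larger multiplicities were treated in \cite{BGGJ} and,
recently, in \cite{Bo}.

For $b\ge1$, precise asymptotics are known for unrestricted terms, that is, for $\Omega=\N$.
Gittenberger and Go{\l}\k{e}biewski \cite{GG} found the order of magnitude of the number of closed
terms. Bodini, Gittenberger and Go{\l}\k{e}biewski \cite{BGG} obtained an asymptotic equivalent by
truncating an infinite system of equations. Bendkowski, Bodini and Dovgal \cite{BBD} extended this
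to a theory of forward recursive systems. There each unknown depends only on itself and on the next
one, and the equations converge to a limit equation which supplies the dominant singularity.

The closest earlier work is that of Lescanne \cite{Le}, who counted closed linear and affine terms
and their normal forms in the natural size. His recurrences record the number of pending variables
at every depth, and lead to functional equations in infinitely many variables. He estimates that
size $n$ requires about $n!$ table entries, and reports random generation up to size $23$ for linear
terms and $19$ for affine terms. To our knowledge, not even the polynomial factor in the growth of
any of these four sequences has been determined.

The system that we obtain is strongly connected and has no explicit limit equation. General results
on infinite systems, such as \cite{DGM}, assume that the system is analytic at its critical point.
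Proving such a property is our main task. Once the system is finite we use classical tools: the
elimination of one unknown at a time, as in the Drmota--Lalley--Woods theorem \cite{Dr}, and the
smooth implicit function schema \cite{BBY,FS}.

\subsubsection*{Notations.}
We write $f\preceq h$ for coefficientwise inequality. Series with nonnegative coefficients are
evaluated at nonnegative points, with values in $[0,\infty]$. For a series $h$ in $x$, the series
$h_{\le K}$ and $h_{>K}$ collect the terms of degree at most $K$ and greater than $K$. A binomial
random variable is denoted by $\Bin(n,t)$. We use the standard bound
\begin{equation}\label{mode}
\max_i\mathbb P(\Bin(n,t)=i)=O(n^{-1/2}),
\end{equation}
which is uniform for $t$ in compact subsets of $(0,1)$.

\subsubsection*{Plan of the paper and results.}
In Section~\ref{main} we derive the functional equation and prove the $n^{-3/2}$ law for all
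admissible $\Omega$, both for closed terms and for closed normal terms. Section~\ref{compare} shows
that normal terms are exponentially rare, and that the growth rate increases strictly with $\Omega$.
In Section~\ref{sparse} we prove that the law fails for sparse sets. Section~\ref{sampler} treats
exact counting and random generation.

\section{The asymptotic number of $\Omega$-terms}\label{main}

We treat two cases together. In the \emph{general case} we count all $\Omega$-terms, and in the
\emph{normal case} only the normal ones. Let $T_n$ be the number of closed such terms of size $n$,
and put $T(z)=\sum_nT_nz^n$.

Let $\cF$ be the class of such terms in which every free occurrence at depth $h$ is $\ix h$. These
are the terms with at most one free variable, namely the first one. The \emph{rank} of a term in
$\cF$ is its number of free occurrences, on which no condition is imposed. Let $F_k(z)$ count the
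terms of rank $k$ by size, and put $F(z,x)=\sum_kF_k(z)x^k$. Thus $F_0=T$.

Define a linear operator on series in $x$, depending on $z$, by
\[
\Lambda x^n=\sum_{\omega\in\Omega}\binom n\omega(z^bx)^{n-\omega},\qquad\text{that is,}\qquad
(\Lambda h)(x)=\sum_{\omega\in\Omega}\frac{h^{(\omega)}(z^bx)}{\omega!}.
\]
It does not increase degrees, and $(\Lambda h)'=z^b\Lambda(h')$. For $t>0$ we have
\begin{equation}\label{binom}
(\Lambda x^n)(t)=(1+z^bt)^n\,\mathbb P\Bigl(\Bin\Bigl(n,\frac1{1+z^bt}\Bigr)\in\Omega\Bigr).
\end{equation}

\begin{proposition}\label{equation}
Put $P(z,x,y)=z^ax+z^dy^2$ in the general case and $P(z,x,y)=z^ax\sum_{m\ge0}(z^dy)^m$ in the normal
case. Then
\begin{equation}\label{eq}
F=P(z,x,F)+z^c\Lambda F.
\end{equation}
\end{proposition}

\begin{proof}
In the general case, a term of $\cF$ which is not an abstraction is $\ix0$ or $M_1M_2$. In the
normal case it is $\ix0M_1\cdots M_m$ with $m\ge0$. The $M_i$ are arbitrary terms of $\cF$, so these
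terms are counted by $P(z,x,F)$.

Now let $\lambda M\in\cF$ have rank $k$, and let its root have multiplicity $\omega$. Lower by one
the $k$ indices that are free in $\lambda M$. This turns $M$ into a term $M^*\in\cF$ of rank
$k+\omega$ and size $|\lambda M|-c-bk$, in which $k$ of the free occurrences are marked. The
operation is a bijection and does not affect normality. Hence the abstractions of rank $k$ are
counted by
\begin{equation}\label{abs}
z^{c+bk}\sum_{\omega\in\Omega}\binom{k+\omega}{k}F_{k+\omega}=[x^k]\,z^c\Lambda F.\qedhere
\end{equation}
\end{proof}

For linear terms in the natural size, \eqref{eq} reads
\[
F(z,x)=zx+zF(z,x)^2+z\,(\partial_xF)(z,zx),
\]
and gives $T=z^2+3z^5+2z^6+16z^8+\cdots$. For affine terms one adds $zF(z,zx)$ to the right-hand
side and gets $T=z^2+z^3+2z^4+5z^5+12z^6+25z^7+\cdots$. The values $16$ and $25$ agree with the
lists in \cite{Le}. Setting $b=0$ gives the known differential equations for variables of constant
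size; see \cite{Le}.

\begin{theorem}\label{thm1}
Let $\Omega$ be admissible, and let $g$ be the greatest common divisor of $b$ and all numbers
$c+(a+d)\omega$ with $\omega\in\Omega$. In the general case and in the normal case, $T_n=0$ unless
$n\equiv-d\pmod g$, and there are constants $r\in(0,1)$, $C>0$ and $C_1,C_2,\dots$ such that
\begin{equation}\label{law}
T_n\sim Cn^{-3/2}r^{-n}\Bigl(1+\frac{C_1}n+\frac{C_2}{n^2}+\cdots\Bigr)
\qquad\text{as }n\to\infty,\quad n\equiv-d\pmod g.
\end{equation}
\end{theorem}

\begin{remark}
For the natural and the binary size we have $g=1$. The theorem therefore covers the four sequences
of \cite{Le}, with $n\to\infty$ unrestricted. For $\Omega=\N$ it recovers the asymptotic number of
closed terms found in \cite{BGG}.
\end{remark}

The proof has three steps. We first bound $F$ at the critical value of $z$. We then solve the
equations for all ranks above some $K$ by a contraction estimate, which leaves a finite system that
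converges beyond the critical point. Finally we reduce that system to one equation. The first lemma
does not use admissibility.

\begin{lemma}\label{irred}
For all $j,k\in\N$ there is an $m$ with $z^mF_k\preceq F_j$. There are infinitely many closed terms.
Their sizes are congruent to $-d$ modulo $g$, and the differences of their sizes have greatest
common divisor $g$.
\end{lemma}

\begin{proof}
Given $M$ of rank $k$, form $\ix0M\ix0\cdots\ix0$, where the number of zeros is the least positive
number that makes the rank a multiple of $p$. Add abstractions, each binding the $p$ leftmost free
occurrences, until the term is closed. From a closed term $N$ we obtain a term of rank $j\ge1$ as
$\ix0N\ix0\cdots\ix0$ with $j$ zeros. These operations are injective, preserve normality, and change
the size by constants. This proves the first claim.

If a closed term $N$ has multiplicities $\omega_1,\dots,\omega_m$ and its indices sum to $e$, then
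\[
|N|+d=be+\sum_i\bigl(c+(a+d)\omega_i\bigr),
\]
which is divisible by $g$. Conversely, passing from $N$ to $\lambda(\ix0N\ix0\cdots\ix0)$ with
$\omega\ge1$ zeros adds $c+(a+d)\omega$ to the size. If $0\in\Omega$, passing to $\lambda N$ adds
$c$. Finally, writing $\ix0^{\,i}$ for $i$ consecutive zeros, the closed normal terms
\[
\lambda\bigl(\ix0^{\,p}\,(\lambda(\ix0^{\,p}))\bigr)\qquad\text{and}\qquad
\lambda\bigl(\ix0^{\,p-1}\,(\lambda(\ix0^{\,p}\,\ix1))\bigr)
\]
have all multiplicities equal to $p$, and their sizes differ by $b$.
\end{proof}

In particular, at any $z>0$ the values $F_k(z)$ are positive, and they are all finite or all
infinite. Put
\[
\xi(z)=\begin{cases}0&\text{if $\Omega$ is finite},\\ 1/(1-z^b)&\text{if $\Omega$ is infinite},\end{cases}
\qquad\qquad S(z)=F(z,\xi(z)).
\]
For finite $\Omega$ we have $S=T$. For infinite $\Omega$, each free index may be raised by any
amount, so $S$ counts all terms of the case under consideration, closed or not. Let $r>0$ be the
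radius of convergence of $S$. In the rest of this section we write
\[
q=r^b,\qquad \xi=\xi(r),\qquad f(x)=F(r,x)=\sum_kf_kx^k,\qquad s=S(r)=f(\xi).
\]

\begin{lemma}\label{sub}
We have $r<1$ and $s<\infty$. The series $P$ converges in a neighbourhood of $(r,\xi,s)$, and
$P_y(r,\xi,s)<1$.
\end{lemma}

\begin{proof}
Suppose that $0<z<1$ and $S(z)<\infty$. In the general case \eqref{eq} gives $S\ge z^dS^2$, so
$z^dS(z)\le1$. In the normal case we even have $z^dS(z)<1$. For infinite $\Omega$ this follows from
$P(z,\xi(z),S(z))<\infty$, and for finite $\Omega$ from $z^a\sum_m(z^dF_0)^m\le F_1<\infty$.

Since $S$ has infinitely many positive integer coefficients, this bound forces $r<1$. By monotone
convergence $s\le r^{-d}$. Applying the preceding paragraph at $z=r$ shows that $P$ converges near
$(r,\xi,s)$.

Let $\Omega$ be finite. In the normal case $P_y(r,0,s)=0$. In the general case
$f_1\ge r^a+2r^df_0f_1$, so $P_y(r,0,s)=2r^df_0<1$.

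Let $\Omega$ be infinite, with gap bound $D$. Consider a unimodal distribution $(\pi_i)$ on $\N$ with
maximum $\pi^*$. Split $\N$ into blocks of length $D$ and compare each $\pi_i$ with the value at an
element of $\Omega$ in the same block. The oscillations of $\pi$ on the blocks sum to at most
$2\pi^*$, so
\[
1\le D\sum_{\omega\in\Omega}\pi_\omega+2D\pi^*.
\]
By \eqref{mode} there is thus an $n_0$ such that, at $z=r$, the probability in \eqref{binom} is at
least $1/(2D)$ for all $n\ge n_0$ and $t\in[\xi/2,\xi)$. For these $t$ we also have $1+qt\ge t$ and
$f'(t)<\infty$. Consequently
\[
(\Lambda f')(t)\ge\frac{f'(t)-A}{2D}
\]
for a constant $A>0$ which accounts for the first $n_0$ terms of $f'$. Differentiate \eqref{eq} in
$x$ and use $P_x\ge r^a$:
\[
\bigl(1-P_y(r,t,f(t))\bigr)f'(t)\ \ge\ r^a+r^cq\max\Bigl(0,\frac{f'(t)-A}{2D}\Bigr)\ \ge\ \eps f'(t).
\]
Here $\eps>0$ does not depend on $t$, as one sees by distinguishing $f'(t)\le2A$ from $f'(t)>2A$.
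Letting $t\uparrow\xi$ gives $P_y(r,\xi,s)\le1-\eps$.
\end{proof}

We do not yet know that $f$ converges at any point beyond $\xi$. The next lemma provides a radius
which is small enough to control the low ranks and large enough for $\Lambda$ to contract the high
ranks. Put
\[
\kappa(z,K,\delta)=\sup_{n>K}\ \delta^{-n}(\Lambda x^n)(\delta).
\]

\begin{lemma}\label{window}
For every $\eta>0$ there are numbers $\delta_K>\xi$ with
\[
\delta_K\to\xi,\qquad f_{\le K}(\delta_K)\to s,\qquad \limsup_{K\to\infty}\kappa(r,K,\delta_K)<\eta.
\]
For fixed $K$, the function $z\mapsto\kappa(z,K,\delta_K)$ is continuous at $r$.
\end{lemma}

\begin{proof}
Let $\Omega$ be finite and put $\delta_K=q^{3K/(4p)}$. By \eqref{abs} we have $f_k\ge r^cq^kf_{k+p}$.
Iterating this along each residue class modulo $p$ gives
\[
f_k\le A\,r^{-ck}q^{-k^2/(2p)},\qquad A=\max_{j<p}f_j.
\]
For $1\le k\le K$ it follows that $f_k\delta_K^k\le A(r^{-c}q^{K/(4p)})^k$. Hence
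$f_{\le K}(\delta_K)\to f_0=s$. For $n>K$ and $z=r$,
\[
\delta_K^{-n}(\Lambda x^n)(\delta_K)\le(p+1)n^pq^{n-p}\delta_K^{-p}\le(p+1)q^{-p}n^pq^{n/4},
\]
so $\kappa(r,K,\delta_K)\to0$.

Let $\Omega$ be infinite. Choose $L>0$ with $e^{-(1-q)L}<\eta$ and put $\delta_K=\xi(1+L/K)$. For
$k\le K$ we have $f_k\delta_K^k\le e^Lf_k\xi^k$, so $f_{\le K}(\delta_K)\to s$ by dominated
convergence. Moreover $1+q\delta_K=\xi(1+qL/K)$. By \eqref{binom},
\[
\kappa(r,K,\delta_K)\le\Bigl(\frac{1+qL/K}{1+L/K}\Bigr)^K\longrightarrow e^{-(1-q)L}.
\]

In both cases the quantity under the supremum is continuous in $z$. The same bounds show that, for
fixed $K$, it tends to $0$ as $n\to\infty$, uniformly for $z$ near $r$. This gives the continuity.
\end{proof}

We now define the truncated systems. Applying the decomposition of Proposition~\ref{equation}
recursively represents each term of $\cF$ by a tree. The children of a node are the terms $M_i$, or
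the term $M^*$. Each node carries its rank and the rule applied to it, including the marked subset
if it is an abstraction.

Fix $K\ge0$. Cut such a tree at the first non-root node of rank at most $K$ on each branch, and give
a cut node of rank $j$ the weight $y_j$. We call the part that contains the root a
\emph{$K$-piece}. Let $\Psi^K_k(z,y_0,\dots,y_K)$ be the generating function of the $K$-pieces whose
root has rank $k$. These series have nonnegative coefficients and satisfy the following identities.

\begin{enumerate}
\item[(i)] For all $k$ we have $F_k=\Psi^K_k(z,F_0,\dots,F_K)$.
\item[(ii)] Put $Y=\sum_{k\le K}y_kx^k$ and $G=\sum_{k>K}\Psi^K_kx^k$. Then
\[
\sum_{k\ge0}\Psi_k^Kx^k=P(z,x,Y+G)+z^c\Lambda(Y+G).
\]
Sorting pieces by height shows that $G$ is the increasing limit of the iterates, starting at $0$, of
the map
\begin{equation}\label{map}
h\longmapsto\bigl(P(z,x,Y+h)+z^c\Lambda(Y+h)\bigr)_{>K}.
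\end{equation}
\item[(iii)] For $K\ge1$ we have $\Psi^{K-1}_k=\Psi^K_k(z,y_0,\dots,y_{K-1},\Psi^{K-1}_K)$. The series
$\Psi^{K-1}_K$ is the increasing limit of the iterates, starting at $0$, of
$w\mapsto\Psi^K_K(z,y_0,\dots,y_{K-1},w)$.
\end{enumerate}

Call $K$ \emph{good} if $\Psi^K_0,\dots,\Psi^K_K$ are finite at a point each of whose coordinates is
strictly larger than the corresponding coordinate of $(r,f_0,\dots,f_K)$.

\begin{lemma}\label{good}
There is a good $K$. Moreover, $T$ has radius of convergence $r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sub} there are $\eps>0$ and $\theta<1$ such that $P$ converges and $P_y\le\theta$ at
$(r+\eps,\xi+\eps,s+2\eps)$. Put $\eta=(1-\theta)/2$ and take $\delta=\delta_K$ from
Lemma~\ref{window}. Let $\sigma$ be the value of $P(z,x,Y)_{>K}$ at $x=\delta$.

The series $P(r,x,f_{\le K})$ and $P(r,x,f)$ agree up to degree $K$. Hence, at the point
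$(z,y_0,\dots,y_K)=(r,f_0,\dots,f_K)$,
\[
\sigma\le P\bigl(r,\delta,f_{\le K}(\delta)\bigr)-P(r,x,f)_{\le K}\big|_{x=\xi}.
\]
Both terms on the right tend to $P(r,\xi,s)$ as $K\to\infty$. We can therefore fix $K$ such that, at
this point,
\[
\delta<\xi+\eps,\qquad Y(\delta)<s+\eps,\qquad\sigma<\eta\eps,\qquad\kappa(z,K,\delta)<\eta.
\]
By continuity these inequalities also hold at a strictly larger point $(z^*,y_0^*,\dots,y_K^*)$ with
$z^*<\min(1,r+\eps)$. We work at that point.

Let $h=h_{>K}$ have nonnegative coefficients and satisfy $h(\delta)\le\eps$. Then
\[
P\bigl(z^*,\delta,Y(\delta)+h(\delta)\bigr)-P\bigl(z^*,\delta,Y(\delta)\bigr)\le\theta\eps,\qquad
(\Lambda h)(\delta)\le\eta\eps,\qquad(\Lambda Y)_{>K}=0.
\]
The image of $h$ under \eqref{map} therefore has value at most
$\sigma+\theta\eps+\eta\eps\le\eps$ at $\delta$. By (ii) we get $G(\delta)\le\eps$, and then
$\sum_k\Psi^K_k\delta^k<\infty$. So $K$ is good.

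The second claim is trivial for finite $\Omega$. For infinite $\Omega$, the radius of $T$ is at least
$r$ because $T\preceq S$. Suppose that it is larger. By Lemma~\ref{irred} all $F_k$ are then
continuous at $r$. For $z$ slightly larger than $r$ we have $z<z^*$, $\xi(z)<\delta$, and
$F_k(z)<y_k^*$ for $k\le K$. By (i),
\[
S(z)\le F(z,\delta)\le Y(\delta)+G(\delta)<\infty,
\]
which contradicts the definition of $r$.
\end{proof}

\begin{lemma}\label{descent}
If $K\ge1$ is good, then so is $K-1$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi^K_K$. It contains the monomial $z^dy_0y_K$ in the general case and the monomial
$z^{a+dK}y_0y_1^{K-1}$ in the normal case. So $\Psi_{y_0}>0$ at positive points.

For $0<z<r$, differentiating (i) gives $F_K'\ge\Psi_{y_0}F_0'+\Psi_{y_K}F_K'$. By Lemma~\ref{irred}
we have $F_0'\ge z^mF_K'>0$ for some $m$. Thus $\Psi_{y_K}\le1-z^m\Psi_{y_0}$. Letting $z\uparrow r$
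gives $\Psi_{y_K}(r,f_0,\dots,f_K)<1$.

Since $\Psi(r,f_0,\dots,f_K)=f_K$, it follows that
\[
\Psi(r,f_0,\dots,f_{K-1},f_K+t)<f_K+t
\]
for small $t>0$. Fix such a $t$. The inequality persists when $r,f_0,\dots,f_{K-1}$ are replaced by
slightly larger numbers, and then $\Psi^{K-1}_K\le f_K+t$ by (iii). If $t$ and these increments are
small enough, we stay inside the region where $\Psi^K_0,\dots,\Psi^K_K$ converge. The first identity
in (iii) now shows that $K-1$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemmas~\ref{good} and~\ref{descent}, $0$ is good. Put $\Phi(z,u)=\Psi^0_0(z,u)$ and
$\tau=T(r)$. Then $T=\Phi(z,T)$, and $\Phi$ converges beyond $(r,\tau)$. The term
$\lambda(\ix0N_1N_2\ix0^{\,p-1})$ with closed $N_1,N_2$ shows that $\Phi$ contains a monomial
$z^mu^2$ with $m\ge1$. So $\Phi_z$ and $\Phi_{uu}$ are positive at positive points.

For $0<z<r$ the identity $T'=\Phi_z+\Phi_uT'$ gives $\Phi_u(z,T(z))<1$. If $\Phi_u(r,\tau)<1$, the
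implicit function theorem would make $T$ analytic at $r$, contrary to Pringsheim's theorem. Hence
\begin{equation}\label{crit}
\Phi_u(r,\tau)=1.
\end{equation}
Near $(r,\tau)$ the equation $u=\Phi(z,u)$ can be solved for $z$, and gives
\[
z=r-\frac{\Phi_{uu}(r,\tau)}{2\Phi_z(r,\tau)}(u-\tau)^2+\cdots.
\]
Therefore $T$ is an analytic function of $\sqrt{1-z/r}$ near $r$, with
\[
T(z)=\tau-\gamma\sqrt{1-z/r}+\cdots,\qquad \gamma=\sqrt{2r\Phi_z(r,\tau)/\Phi_{uu}(r,\tau)}.
\]

If $|z|=r$ and $z^g\ne r^g$, then $|T(z)|<\tau$ by the last claim of Lemma~\ref{irred}. Hence
$|\Phi_u(z,T(z))|\le\Phi_u(r,|T(z)|)<1$, and $T$ is analytic at $z$. So $z^dT(z)$, viewed as a power
series in $z^g$, has a single dominant singularity, and this singularity is of square-root type.
Singularity analysis \cite[Chapter~VI]{FS} yields \eqref{law} with $C=g\gamma/(2\sqrt\pi)$.
\end{proof}

\section{Number of terms in normal form and comparison of classes}\label{compare}

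Write $r(\Omega)$ and $r_{\mathrm{nf}}(\Omega)$ for the constant $r$ of Theorem~\ref{thm1} in the
general and in the normal case. These constants are only given implicitly, but \eqref{crit} is enough
to compare them.

\begin{theorem}\label{thm2}
If $\Omega$ is admissible, then $r(\Omega)<r_{\mathrm{nf}}(\Omega)$. If $\Omega\subsetneq\Omega'$ are
both admissible, then $r(\Omega')<r(\Omega)$ and $r_{\mathrm{nf}}(\Omega')<r_{\mathrm{nf}}(\Omega)$.
\end{theorem}

\begin{proof}
Each inequality compares a class of closed terms with a strictly larger class, whose data we mark
with a tilde. In the general case, the nodes of rank $0$ in the tree of a term are exactly its closed
subterms. This also holds in the normal case, because a subterm in function position then has a free
head variable. So a $0$-piece is a closed term from which the maximal proper closed subterms have
been removed. It follows that $\Phi\preceq\tilde\Phi$.

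Clearly $\tilde r\le r$. If $\tilde r=r$, then $\tilde\tau>\tau$, and \eqref{crit} gives the
contradiction
\[
1=\tilde\Phi_u(r,\tilde\tau)\ge\Phi_u(r,\tilde\tau)>\Phi_u(r,\tau)=1.\qedhere
\]
\end{proof}

For the natural size, the proportion of normal terms among the closed linear, affine or relevant
terms of size $n$ is therefore asymptotic to $A\alpha^n$, for some $A>0$ and $\alpha\in(0,1)$. The
same is true of the proportion of linear terms among affine terms, and of affine or relevant terms
among all closed terms.

\section{Lambda terms with sparse multiplicities}\label{sparse}

Admissibility was used only to prove $P_y(r,\xi,s)<1$ in Lemma~\ref{sub}. We now show that it cannot
simply be dropped. Throughout this section we are in the general case.

\begin{theorem}\label{thm3}
For every choice of weights there is an $\eps>0$ with the following property. Let $\Omega$ be an
infinite set of positive integers with $\sum_{\omega\in\Omega}\omega^{-1/4}<\eps$, and let $r$ be the
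radius of convergence of $T$. Then
\[
\sum_nnT_nr^n<\infty.
\]
In particular, no formula of the form \eqref{law} holds.
\end{theorem}

The theorem applies, for example, to the set of all sufficiently large fifth powers. In this section
$z$ is a positive variable, and we write $q=z^b$ and $\xi=\xi(z)=1/(1-q)$.

\begin{lemma}\label{same}
For every infinite $\Omega$, the series $T$ and $S$ have the same radius of convergence.
\end{lemma}

\begin{proof}
Suppose that $T(z)<\infty$, so that $z<1$. By \eqref{eq} we have $F_{j+k}\ge z^dF_jF_k$. By Fekete's
lemma, $F_k^{1/k}$ has a limit in $(0,\infty]$. For $\omega\in\Omega$, \eqref{abs} gives
\[
F_k\ge z^cq^k\binom{k+\omega}kF_{k+\omega}\ge z^{c+d}q^k\binom{k+\omega}kF_kF_\omega.
\]
Cancel $F_k$ and take $k=\lfloor\omega q/(1-q)\rfloor$. By Stirling's formula,
$q^k\binom{k+\omega}k=\xi^{\omega+o(\omega)}$ as $\omega\to\infty$. So the limit of $F_k^{1/k}$ is at
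most $1/\xi$. For $0<z'<z$ we get $S(z')\le F(z,\xi(z'))<\infty$. The other direction follows from
$T\preceq S$.
\end{proof}

Let $\rho$ be the radius of convergence of the generating function of all terms. Then $\rho\le r$.
From now on let $\rho/2\le z<r$, so that $S(z)$ and $S'(z)$ are finite. Put
\[
H=z^ax+z^c\Lambda F=F-z^dF^2.
\]
The second expression shows that $4z^dH(z,\xi)\le1$, and the first then gives $4z^{a+d}\xi\le1$. Thus
$z$ stays in a compact subset of $(0,1)$ which does not depend on $\Omega$. Below, $A$ denotes
positive constants that depend only on the weights and may change from line to line.

From $F_1\ge z^a+2z^dF_0F_1$ we get $2z^dF_0<1$. Hence $U=(1-2z^dF)^{-1}$ is a power series in $x$
with nonnegative coefficients, and $U^2=(1-4z^dH)^{-1}$.

\begin{lemma}\label{contract}
We have $U(0)\le A$. For every series $h(x)$ with nonnegative coefficients,
\[
\bigl(\Lambda(Uh)\bigr)(\xi)\le A\,h(\xi)\sum_{\omega\in\Omega}\omega^{-1/4}.
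\]
\end{lemma}

\begin{proof}
Put $\phi(w)=4z^dH(z,\xi w)$ and $u_n=\xi^n[x^n]U$. The series $\phi$ has nonnegative coefficients,
with $\phi(1)\le1$ and $1-\phi(0)\ge4z^{a+d}\xi$. Write
\[
\Bigl(\sum_nu_nw^n\Bigr)^2=\frac1{1-\phi(0)}\cdot\frac1{1-\psi(w)},\qquad
\psi=\frac{\phi-\phi(0)}{1-\phi(0)}.
\]
Since $\psi(0)=0$ and $\psi(1)\le1$, the coefficients of $1/(1-\psi)$ are at most $1$, by induction.
So the coefficients of the square on the left are at most $A$. For an interval $I$ of $L$ integers,
the sumset $I+I$ has fewer than $2L$ elements. Therefore
\begin{equation}\label{interval}
\sum_{n\in I}u_n\le A\sqrt L.
\end{equation}
In particular $U(0)=u_0\le A$.

Fix $\omega\in\Omega$ and put $\pi_n=\mathbb P(\Bin(n,1-q)=\omega)$. This sequence vanishes for
$n<\omega$. It is unimodal, because $\pi_{n+1}/\pi_n=q(n+1)/(n+1-\omega)$ decreases for $n\ge\omega$.
Its sum is $\xi$, and its maximum $\pi^*$ is at most $A\omega^{-1/2}$ by \eqref{mode}. Let $L(t)$ be
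the number of integers in the interval $\{n:\pi_n>t\}$, so that $\int_0^{\pi^*}L(t)\,dt=\xi$. By
\eqref{interval} and the Cauchy--Schwarz inequality, for every $k\ge0$,
\[
\sum_nu_n\pi_{n+k}\le A\int_0^{\pi^*}\sqrt{L(t)}\,dt\le A\sqrt{\pi^*\xi}\le A\omega^{-1/4}.
\]
Since $1+q\xi=\xi$, formula \eqref{binom} shows that $\xi^{-k}(\Lambda(Ux^k))(\xi)$ is the sum of the
left-hand sides over $\omega\in\Omega$. The claim follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Choose $\eps$ such that Lemma~\ref{contract} gives $(\Lambda(Uh))(\xi)\le h(\xi)/2$. Write
$\dot F=z\,\partial_zF$ and $F_x=\partial_xF$. Differentiating \eqref{eq} gives
\begin{align}
F_x&=U\cdot\bigl(z^a+z^cq\,\Lambda F_x\bigr),\label{dx}\\
\dot F&=U\cdot\bigl(az^ax+dz^dF^2+cz^c\Lambda F+bz^cqx\,\Lambda F_x+z^c\Lambda\dot F\bigr).\label{dz}
\end{align}
Put $\alpha=(\Lambda F_x)(\xi)$ and $\beta=(\Lambda\dot F)(\xi)$. By \eqref{binom} these are at most
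$F_x(z,\xi)$ and $\dot F(z,\xi)$, which are finite because $S'(z)<\infty$.

Apply $\Lambda$ to \eqref{dx} and evaluate at $\xi$. This gives $\alpha\le(1+\alpha)/2$, so
$\alpha\le1$. We also have $z^c(\Lambda F)(\xi)\le S(z)\le z^{-d}$. Hence the bracket in \eqref{dz}
is at most $A+\beta$ at $x=\xi$. Applying $\Lambda$ to \eqref{dz} gives $\beta\le(A+\beta)/2$, so
$\beta\le A$.

Finally, setting $x=0$ in \eqref{dz} gives $zT'(z)\le A\,U(0)\le A$. Letting $z\uparrow r$ proves that
$\sum_nnT_nr^n<\infty$. Under \eqref{law} this sum would diverge like $\sum_n n^{-1/2}$.
\end{proof}

\begin{remark}
Theorems~\ref{thm1} and~\ref{thm3} do not cover every set. We do not know the asymptotics when
$\Omega$ is the set of primes or the set of squares, nor the exact order of $T_n$ in
Theorem~\ref{thm3}.
\end{remark}

\section{A random sampler for $\Omega$-terms}\label{sampler}

Equation \eqref{eq} keeps track of one number, the rank, in place of the profile of pending variables
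used in \cite{Le}. This makes the recursive method of random generation \cite{FZV} efficient. The
set $\Omega$ need not be admissible here.

\begin{proposition}
Fix the weights, and let $\Omega\cap[0,n+1]$ be given. In the general and in the normal case, the
numbers $T_0,\dots,T_n$ can be computed with $O(n^4)$ arithmetic operations on integers of $O(n)$
bits. After that, if $T_n>0$, a uniformly random closed term of size $n$ can be drawn with $O(n^3)$
such operations and $O(n)$ uniform random integers.
\end{proposition}

\begin{proof}
A term of size $m$ has at most $m+1$ occurrences of indices, since $a+d\ge1$. It therefore suffices
to tabulate $[z^mx^k]F$ for $m\le n$ and $k\le n+1$. In the normal case we also tabulate the series
$E=P(z,x,F)$, using $E=z^ax+z^dEF$. The immediate constituents of a term are strictly smaller than
the term. So, by \eqref{eq} and \eqref{abs}, each of the $O(n^2)$ entries is a sum of $O(n^2)$
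products of earlier entries and binomial coefficients. All these numbers are at most exponential
in $n$.

To draw a term of given size and rank, choose one summand with probability proportional to its value,
and draw the constituents independently by recursion. For an abstraction, also choose the marked
subset uniformly. By induction and the bijection in Proposition~\ref{equation}, the result is
uniform. There are $O(n)$ recursive calls, and each costs $O(n^2)$ operations.
\end{proof}

\end{document}
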